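\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hK}{\widehat K}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Migration-Contagion Processes on the Lattice:\\
the Threshold is not Monotone in the Migration Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place an infinite-server station at each site of $\Z^d$, $d\ge2$, and put in each a Poisson number of customers with mean $\eta$. Customers migrate to neighboring stations at rate $\mu$ and carry an SIS epidemic. An infected customer recovers at rate $\beta$ and infects a customer at displacement $x$ at rate $\alpha K(x)$, where $K$ is a symmetric probability kernel with finite support. The question is how the critical density $\eta_c$ depends on $\mu$. We prove that, for $\beta=1$ and $\alpha\to0$,
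\[
\eta_c=\alpha^{-1}+\Gamma(\mu)+o(1)\quad(d\ge3),\qquad
\eta_c=\alpha^{-1}+(\Gamma(\mu)+o(1))\log\alpha^{-1}\quad(d=2),
\]
with an explicit positive function $\Gamma$. If infection takes place only within stations, $\Gamma$ is decreasing. For every other kernel, $\Gamma$ vanishes both at $0$ and at infinity. There are therefore parameters for which the epidemic survives at a low and at a high migration rate, and dies out at an intermediate one. Baccelli and Ramesan predicted this phenomenon, by moment closure, for a related model in continuous space. For $d\ge3$, suitable kernels produce arbitrarily many alternations between survival and extinction. No mean-field ansatz or correlation conjecture is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

Does an epidemic survive more easily when its hosts move faster? The network of the abstract is one of the simplest spatial models in which this can be asked.

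Baccelli, Foss and Shneer \cite{BFS} studied its mean-field version, where each migration leads to a uniformly chosen station and infection is confined to stations. They found a threshold in the density and conjectured that it is at least $\beta/\alpha$, the value obtained by averaging the infection rate. They left open the phase diagram in $\mu$. For a planar model with very long jumps and infection at a distance, Baccelli and Ramesan \cite{BR} had derived from a moment closure a surprising picture. For some parameters, the epidemic should survive at low and at high mobility, and die out in between. To our knowledge, this behavior has not been proved for any infection carried by independently moving individuals.

We prove it for the lattice network in every dimension $d\ge2$, by locating the critical density to second order. Choose the time unit so that $\beta=1$, and let
\[
\psi(k)=1-\frac1d\sum_{i=1}^d\cos k_i,\qquad
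\hK(k)=\sum_xK(x)\cos(k\cdot x),\qquad
\sigma^2=\sum_x\|x\|_2^2\,K(x).
\]
Define
\begin{align}
\Gamma(\mu)&=\int_{[-\pi,\pi]^d}\left(\frac{\hK^2}{1-\hK+\mu\psi}-\frac{\hK^2}{1-\hK+2\mu\psi}\right)\frac{dk}{(2\pi)^d}
&&\text{if } d\ge3,\label{G3}\\
\Gamma(\mu)&=\frac1\pi\left(\frac1{\sigma^2+\mu}-\frac1{\sigma^2+2\mu}\right)
&&\text{if } d=2.\label{G2}
\end{align}
Put $g=1$ if $d\ge3$ and $g=\log(1/\alpha)$ if $d=2$. The main result, Theorem \ref{main}, is that
\[
\eta_c=\frac1\alpha+(\Gamma(\mu)+o(1))\,g\qquad\text{as }\alpha\to0,
\]
locally uniformly in $\mu\in(0,\infty)$. It has three consequences.
\begin{itemize}
\item The lattice network is safer than the averaged system when $\alpha$ is small: $\eta_c>1/\alpha$.
\item As soon as the infection can pass between distinct stations, survival is not monotone in $\mu$ (Theorem \ref{reent}).
\item For $d\ge3$, the number of transitions in $\mu$ can be made arbitrarily large (Theorem \ref{many}).
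\end{itemize}

The two terms of $\Gamma$ have different origins. The first is a loss, due to infections aimed at customers who are already infected. The second is a gain: a line of infection can return to a customer it has used before, so that it sees more customers than a typical observer does. The difficulty is that the population is conserved, so the environment keeps a long memory of the epidemic. We compute both terms for a \emph{deterministic} placement of the customers, subject only to linear conditions on their density. The Markov property then allows us to iterate.

Section \ref{s:models} defines the network and a finite system, called the reactor. The reactor is analyzed in Section \ref{s:reactor}. Section \ref{s:network} transfers this analysis to the network, and Section \ref{s:phase} derives the phase diagram in $\mu$. Three technical lemmas are proved in the appendix.

We end with related work. Kesten and Sidoravicius \cite{KS} proved that an infection with recovery among independent random walks has both a survival phase and an extinction phase. Further results of this kind were obtained by Baldasso and Stauffer \cite{BS}, by Baldasso, Hil\'ario and Ornelas \cite{BHO} for the zero-range process, and by Gracar \cite{Gr} for Brownian particles. Gracar also shows that motion permits survival below the static percolation threshold. These results do not give the asymptotic position of the threshold. For the contact process on the interchange process, convergence to the mean-field threshold at high speed is proved in \cite{HUVV}.

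Corrections to a mean-field threshold are known for the contact process with long range \cite{BDS,DP} and with rapid stirring \cite{BM,LV}. There is no random population in these models, hence no gain term. From \cite{BDS,DP} we borrow the idea of counting collisions in a branching walk and then using a block construction. The gain term is akin to the Green function correction for the parabolic Anderson model in a catalytic medium \cite{GH}. Our passage from a finite box to extinction is a renormalization with sprinkling in the manner of \cite{Sz}, based on the soft local times of \cite{PT}. Multiscale schemes of this type are used for infections in \cite{BHO,Gr}.

\section{The Models}\label{s:models}

\subsection{The Lattice Network}

Let $d\ge2$ and let $|x|$ be the sup norm. The kernel $K$ is a probability mass function on $\Z^d$ with finite support, invariant under permutations and sign changes of the coordinates. Let $P_x$ be the law of the simple random walk with jump rate $\mu>0$ started at $x$, and $p_t(x,y)$ its transition function. The trajectories $X_a$ of the customers form a Poisson process $\omega$ with intensity $\nu=\eta\sum_xP_x$.

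Given $\omega$, each customer carries recovery marks at rate $1$, and arrows go from $a$ to $b\ne a$ at rate $\alpha K(X_a(t)-X_b(t))$. All these Poisson processes are independent. An \emph{open path} runs forward in time along customers, avoids their recovery marks, and changes customer finitely many times by following arrows. Its position is that of its current customer.

Let $\xi^A_t$ be the set of customers reached at time $t$ by open paths that start in $A$ at time $0$. Thus $\xi_t^A=\bigcup_{a\in A}\xi^a_t$. We write $\xi_t^A(\phi)=\sum_{b\in\xi^A_t}\phi(X_b(t))$.

\begin{Def}
Add one infected customer $a$ at the origin. There is \emph{survival} if, with positive probability, $\xi^a_t\neq\emptyset$ for all $t$. Otherwise there is \emph{extinction}.
\end{Def}

Adding customers only adds open paths. Hence there is a critical density $\eta_c=\eta_c(\alpha,\mu)$, with extinction below it and survival above it. By the Mecke formula \cite{LP}, survival holds if and only if, with positive probability, open paths of arbitrarily long duration start at time $0$ from some customer of $\omega$.

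\subsection{Parameters and Scales}

Until the end of Section \ref{s:network}, and in the appendix, $\delta\ne0$ is fixed, $\mu$ ranges over a fixed compact subset of $(0,\infty)$, and
\begin{equation}\label{eta}
\eta=\frac1\alpha+(\Gamma(\mu)+\delta)g .
\end{equation}
Put
\[
\ell=\log(1/\alpha),\qquad \theta=\alpha g,\qquad T=1/\theta,\qquad
\lambda=\alpha\eta=1+(\Gamma(\mu)+\delta)\theta,
\]
\[
D=\lceil\sqrt T\,\rceil,\qquad R=\lceil\ell^{3/5}\rceil,\qquad L=RD,\qquad M=\lceil T\ell^{4/5}\rceil .
\]
Time is cut into \emph{steps} of length $\tau=\lfloor\epsilon T\rfloor$, where $\epsilon\in(0,1/64]$ is chosen later. We always take $\alpha$ small after $\epsilon$ has been fixed, and $o(1)$ refers to $\alpha\to0$. The positive constants $c,C$, and those implied by $O(\cdot)$, may depend on $d$, $K$, $\delta$ and the compact set. In Section \ref{s:reactor} they do not depend on $\epsilon$.

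With $h(t)=(1+t)^{-d/2}$, we have
\begin{equation}\label{heat}
p_t(x,y)\le Ch(t)e^{-|x-y|/\sqrt{1+t}},\qquad
\int_0^Th(t)\,dt\le Cg,\qquad
\alpha\int_0^T(1+t)h(t)\,dt\le\frac C\ell .
\end{equation}
A symmetric walk with bounded jumps and bounded rate travels a distance $r$ within time $t$ with probability at most $Ce^{-c\min(r,r^2/t)}$. In particular, the probability of traveling $L$ within time $T$ is at most $Ce^{-cR^2}$. This is \emph{negligible}, by which we mean smaller than every power of $\alpha$.

\subsection{The Reactor}

A \emph{reactor} consists of a box $\Lambda$ and a finite family of customers with deterministic initial positions $x_b$. The dynamics is as above, except that the arrow rates are
\[
k_{ab}(t)=\alpha K(X_a(t)-X_b(t))\,\one\{X_a(t),X_b(t)\in\Lambda\}.
\]
A site is \emph{deep} if its distance to $\Lambda^c$ is at least $L$. Let
\[
\rho_t(y)=\frac1\eta\sum_bp_t(x_b,y),\qquad \chi(t)=\ell^{-1/4}T^{-1/4}(1+t)^{-3/4}.
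\]
The function $\chi$ is a tolerance, chosen so that $\int_0^T\chi\le C\ell^{-1/4}$.

\begin{Def}
The reactor is \emph{regular} if $|\rho_t(y)-1|\le\chi(t)$ for all $y\in\Lambda$ and $0\le t\le T$.
\end{Def}

In the network, the \emph{reactor of $\Lambda$ at time $t$} is formed by the customers who are at time $t$ in the $L$-neighborhood $\Lambda^+$ of $\Lambda$, observed for one step. Given the past, it is a reactor in the above sense, and its open paths are open in the network. Reactors at the same time with disjoint sets $\Lambda^+$ are conditionally independent.

\section{Reactor Analysis}\label{s:reactor}

Throughout this section the reactor is regular, $\omega$ denotes its trajectories, and all times lie in $[0,\tau]$.

\subsection{Preliminary Observations}

For a nonempty set $B$ of customers, let $u_t(B)=\P(B\subset\xi^A_t\mid\omega)$. Then $u_0(B)=\one\{B\subset A\}$ and
\[
\frac d{dt}u_t(B)=-|B|\,u_t(B)+\sum_{b\in B}\sum_{a\ne b}k_{ab}(t)
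\Big[u_t\big((B\setminus\{b\})\cup\{a\}\big)-u_t\big(B\cup\{a\}\big)\Big].
\]
We read this equation as the evolution of a set of \emph{tokens} placed on distinct customers. A \emph{move} at time $t$ involves an ordered pair $(a,b)$ in which $a$ carries a token. It has weight $k_{ab}(t)\,dt$.
\begin{itemize}
\item If $b$ carries no token, the move is either a \emph{hop}, where the token passes from $a$ to $b$, or a \emph{split}, where $a$ keeps its token and $b$ receives a new one. These are the positive terms of the sum.
\item If $b$ carries a token, the move is a \emph{collision}. It is either a \emph{merge}, where the token of $a$ is removed, or a \emph{touch}, where nothing changes. These are the negative terms.
\end{itemize}
A \emph{history} $(B_s)_{s\le t}$ is a finite sequence of moves starting from a nonempty subset of $A$. Its weight is $\exp(-\int_0^t|B_s|\,ds)$ times the weights of its moves. Let $u^{(j)}_t(B)$ be the total weight of the histories that end at $B$ and contain exactly $j$ collisions.

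\begin{Lem}\label{bonf}
We have $u\le u^{(0)}$ and $u^{(0)}-u^{(1)}\le u\le u^{(0)}-u^{(1)}+u^{(2)}$.
\end{Lem}

\begin{proof}
Duhamel's formula for this finite linear system reads $u=u^{(0)}-\mathcal Ku$. Here the positive operator $\mathcal K$ appends one collision followed by any number of hops and splits, so that $u^{(j)}=\mathcal K^ju^{(0)}$. Since $u\ge0$, we get $u\le u^{(0)}$. Substituting this in the identity gives the lower bound, and substituting the lower bound gives the last inequality.
\end{proof}

\subsection{Averaging over Migration}

The \emph{skeleton} of a history lists its initial tokens, its splits and its collisions, with their times and the tokens involved. We only need skeletons with at most three tokens at a time and at most four splits and collisions in all.

To a skeleton we associate \emph{free tokens}. They move independently, and each makes nearest-neighbor \emph{migration} jumps at rate $\mu$ and \emph{hops} with law $K$ at rate $\lambda$. At a split, the new token is displaced from its parent according to $K$. Write $\E^*$ for the corresponding expectation and $S_t$ for the semigroup of one free token. Put
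\[
W=e^{(\lambda-1)\int|B_s|ds}\;\lambda^{\#\text{splits}}\prod_{\text{collisions}}\alpha K(Z-Z'),
\]
where $Z,Z'$ are the positions of the colliding tokens. The exponential factor is $1+O(\epsilon)$.

A token \emph{arrives} on a customer at each hop and each split. It \emph{releases} a customer at each hop and each merge. An arrival is either on a customer never used before, or it is a \emph{return} to a released customer. We record the returns by a set $\pi$ of pairs $(r,t)$, where $r<t$ is the time of the last release and $t$ is the time of the return. Each release and each arrival belongs to at most one pair. With $y^-_r$ the site of a release and $y_t$ the site of an arrival, put
\[
J_\pi=J'_\pi\prod_{(r,t)\in\pi}\frac{p_{t-r}(y_r^-,y_t)}\eta,\qquad
J'_\pi=\one\{\text{all moves occur in }\Lambda\}\sum_{(b_t)}\prod_t\frac{p_t(x_{b_t},y_t)}\eta .
\]
The last product is over the arrivals that are not returns. The sum is over choices of distinct customers $b_t$ that carry no initial token.

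\begin{Lem}\label{avg}
Let $\Phi\ge0$ be a function of the token paths. The expected total weight of the histories with a given skeleton, each multiplied by $\Phi$, has density $\E^*[W\Phi\sum_\pi J_\pi]$ with respect to the times of the skeleton.
\end{Lem}

\begin{proof}
Fix the times of the moves, the set $\pi$ and the customers involved. Cut the trajectory of each customer at the times when it receives or releases a token. By independence and the Markov property, the pieces that carry a token are independent pieces of random walk. They make up the migration of the tokens. Every earlier piece without a token enters only through its transition probability, $p_t(x_{b_t},y_t)$ or $p_{t-r}(y_r^-,y_t)$.

Write the weight of an arrival from $x$ to $y$ as $\eta^{-1}\cdot\lambda K(y-x)\,dt$. The factors $\lambda K(y-x)\,dt$ of the hops, together with $\exp(-\lambda\int|B_s|ds)$, form the law of the free hops. The factor $K(y-x)$ of a split is the law of the new token. After summing over customers, what remains is $WJ_\pi$.
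\end{proof}

Let $t_1<t_2<\cdots$ be the arrival times. By regularity and \eqref{heat}, for $z\ge1$,
\begin{equation}\label{Q}
\sum_\pi z^{|\pi|}J_\pi\le Q_z:=\prod_i(1+\chi(t_i))\sum_\pi\prod_{(r,t)\in\pi}Cz\alpha h(t-r).
\end{equation}
Suppose now that there is one initial token. At most $i$ customers have been used before time $t_i$. If the token arrives in $\Lambda$ at that time, the sum over an unused customer is therefore at least $1-\chi(t_i)-C\alpha ih(t_i)$. Hence
\begin{equation}\label{Theta}
|J'_\pi-1|\le\Theta+\one\{\text{a token leaves }\Lambda\},\qquad
\Theta:=\prod_i(1+\chi(t_i))-1+C\alpha\sum_iih(t_i).
\end{equation}

\begin{Lem}\label{Qlem}
Uniformly in the skeleton, and also when up to two hops are added at prescribed times,
\[
\E^*\Theta=o(1),\qquad \E^*Q_z\le(1+o(1))e^{Cz\epsilon}\quad(1\le z\le1/\epsilon).
\]
If $Y$ is the displacement of a token over a time interval of length $s$, then
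\begin{equation}\label{expmom}
\E^*\big[Q_1e^{\gamma|Y|}\big]\le Ce^{C\gamma^2s}\qquad(0\le\gamma\le1).
\end{equation}
\end{Lem}

\begin{proof}
The times of the moves consist of a Poisson process of intensity at most $3\lambda$ and at most six fixed points. So $\E^*\Theta=o(1)$, by \eqref{heat} and the bounds $\int_0^T\chi=o(1)$ and $\chi(0)=o(1)$.

The factor $\prod(1+\chi(t_i))$ in $Q_z$ can be removed by multiplying the Poisson intensity by $1+\chi\le2$, at the cost of a factor $1+o(1)$. A set $\pi$ is a union of disjoint chains $s_1<\dots<s_n$, $n\ge2$, whose consecutive points are paired. By the multivariate Mecke formula, the factorial moment measures of the set of times are bounded by the powers of its mean measure $\mathsf m$. The expected sum over $\pi$ is thus at most
\[
\exp\Big(\sum_{n\ge2}\int_{s_1<\dots<s_n}\prod_{i<n}Cz\alpha h(s_{i+1}-s_i)\,d\mathsf m^{\otimes n}\Big)
\le\exp\Big(\sum_{n\ge2}C\tau(Cz\theta)^{n-1}\Big)\le e^{Cz\epsilon}.
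\]

For \eqref{expmom}, bound $e^{\gamma|Y|}$ by $\sum_{i,\pm}e^{\pm\gamma Y_i}$. Given the hop times, symmetry bounds the mean of each term by $Ce^{C\gamma^2s}(1+C\gamma^2)^n$, where $n$ is the number of hops in the interval. The last factor is again removed by a bounded change of intensity, at cost $Ce^{C\gamma^2s}$.
\end{proof}

\begin{Rem}\label{smooth}
The variables $Q_z$ and $\Theta$ depend only on the times of the moves. Given all the hops, the migrations of the tokens are still independent random walks. Averaging over the migration of one token during a time $s$ bounds a factor $K(Z-Z')$ by $Ch(s)$. This bound can therefore be combined with Lemma \ref{Qlem}.
\end{Rem}

Write $(a,s)\to(b,t)$ if an open path joins these two points. Lemmas \ref{bonf}--\ref{Qlem} give, for $s\le t\le\tau$ and $x\in\Lambda$,
\begin{equation}\label{crude}
\E\sum_{b\in\xi^a_t}e^{|X_b(t)-x_a|/\sqrt T}\le C,\qquad
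\E\sum_{a:\,X_a(s)=x}\ \sum_{b:\,(a,s)\to(b,t)}e^{|X_b(t)-x|/\sqrt T}\le C\eta .
\end{equation}
In the second bound, the choice of $a$ is treated as a first arrival and contributes $\eta\rho_s(x)\le2\eta$.

\subsection{First Order Relation}

\begin{Prop}\label{first}
Let $a$ start at a deep site $x$. Suppose that $|\phi(x)|\le1$ and that $|\phi(y)-\phi(x)|\le e^{|y-x|/\sqrt T}-1$ for all $y$. Then
\[
\big|\E\,\xi^a_\tau(\phi)-e^{\delta\epsilon}S_\tau\phi(x)\big|\le C\epsilon^{5/4}.
\]
\end{Prop}

\begin{proof}
We first compute $\E|\xi^a_\tau|$ from Lemma \ref{bonf}, using the histories that start and end with one token.

\medskip\noindent\textbf{(1) Main terms.}
A free token leaves $\Lambda$ with negligible probability. By \eqref{Theta}, the histories with no collision and no return contribute
\[
I_0=e^{(\lambda-1)\tau}+o(1)=1+(\Gamma(\mu)+\delta)\epsilon+O(\epsilon^2).
\]

Next take no collision and one return $(r,t)$. By the Mecke formula, the hops at $r$ and $t$ become prescribed hops, with weight $\lambda^2\,dr\,dt$. The token is displaced by these two hops and by its free motion in between. So the mean of $p_{t-r}(y_r^-,y_t)$ is $q_1(t-r)$, where
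\[
q_1(s)=\int\hK^2e^{-s(2\mu\psi+\lambda(1-\hK))}\frac{dk}{(2\pi)^d}.
\]
By \eqref{Theta}, replacing $J'_\pi$ by $1$ makes an error of at most $o(1)\,\alpha\tau\int_0^\tau h=o(1)$. These histories therefore contribute
\[
I_1=(1+O(\epsilon))\,\alpha\int_0^\tau(\tau-s)q_1(s)\,ds+o(1).
\]

A history with one collision has one split, at a time $r$, and one merge, at a time $t>r$. There are two choices for the removed token. The mean of $K(Z-Z')$ is $q_2(t-r)$, where
\[
q_2(s)=\int\hK^2e^{-2s(\mu\psi+\lambda(1-\hK))}\frac{dk}{(2\pi)^d}.
\]
By \eqref{Theta} and Remark \ref{smooth}, such histories without returns contribute
\[
I_2=(1+O(\epsilon))\,2\alpha\int_0^\tau(\tau-s)q_2(s)\,ds+o(1).
\]

\medskip\noindent\textbf{(2) Remainders.}
Use \eqref{Q} with $z=1/\epsilon$. The histories with no collision and at least two returns contribute at most $C\epsilon^2\E^*Q_{1/\epsilon}\le C\epsilon^2$. Those with one collision and at least one return contribute at most $C\epsilon\cdot\alpha\tau\int_0^\tau h\le C\epsilon^2$.

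There are two kinds of histories with two collisions. The first has a split at $r$, a touch at $s_1$ and a merge at $s_2$. Its contribution is at most $C\alpha^2\iiint h(s_1-r)\le C\alpha^2\tau^2g\le C\epsilon^2$.

The second has splits at $r_1<r_2$ and merges at $s_1<s_2$. We bound the mean of the two factors $K(Z-Z')$ by Remark \ref{smooth}. If $s_1<r_2$, we get $Ch(s_1-r_1)h(s_2-r_2)$. Otherwise, call $2$ and $3$ the tokens involved in the second split, and $1$ the remaining token. Exactly one token takes no part in the first merge. Its migration since the last split in which it was involved affects only the second merge, and we average over it first.
\begin{itemize}
\item If it is token $1$, this gives $Ch(s_2-r_1)$. The merge of $2$ and $3$ then gives $Ch(s_1-r_2)$.
\item If it is token $2$ or $3$, this gives $Ch(s_2-r_2)$. The migration of token $1$ then gives $Ch(s_1-r_1)$.
\end{itemize}
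In all cases the integral over the four times is at most $C(\tau g)^2$. Therefore
\begin{equation}\label{two}
\E\sum_bu^{(2)}_\tau(\{b\})\le C\epsilon^2\qquad\text{for }A=\{a\}.
\end{equation}

\medskip\noindent\textbf{(3) The constant.}
We have $q_i\le Ch$. By \eqref{heat}, replacing $\tau-s$ by $\tau$ in $I_1$ and $I_2$ costs $o(1)$. For $d\ge3$, dominated convergence gives $\int_0^\tau(2q_2-q_1)=\Gamma(\mu)+o(1)$. For $d=2$, we have $\psi\sim\|k\|_2^2/4$ and $1-\hK=\sigma^2\|k\|_2^2/4+O(\|k\|_2^4)$ near $0$. Laplace's method gives, as $s\to\infty$,
\[
q_1(s)\sim\frac1{\pi s(\lambda\sigma^2+2\mu)},\qquad 2q_2(s)\sim\frac1{\pi s(\lambda\sigma^2+\mu)} .
\]
Since $\log\tau\sim\ell$, in all dimensions $\int_0^\tau(2q_2-q_1)=(\Gamma(\mu)+o(1))g$. Also $\alpha\tau g\to\epsilon$. Hence
\begin{equation}\label{mass}
\E|\xi^a_\tau|=I_0+I_1-I_2+O(\epsilon^2)=e^{\delta\epsilon}+O(\epsilon^2).
\end{equation}

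\medskip\noindent\textbf{(4) General $\phi$.}
Let $m(y)$ be the expected number of infected customers at $y$ at time $\tau$, and let $m'(y)=e^{\delta\epsilon}S_\tau(x,y)$. Since $Q_1\ge1$, both are bounded by $\bar m(y)=e^{C\epsilon}\E^*[Q_1;Z_\tau=y]$, where $Z$ is a free token started at $x$. All three measures have mass $1+O(\epsilon)$, so $\sum_y|m-m'|\le C\epsilon$. By \eqref{expmom} with $\gamma=\tau^{-1/2}$,
\[
\sum_y\bar m(y)\big(e^{|y-x|/\sqrt T}-1\big)^4\le C\epsilon^2 .
\]
H\"older's inequality now gives $\sum_y|m-m'|\,|\phi-\phi(x)|\le C\epsilon^{3/4}\epsilon^{1/2}$. Together with \eqref{mass}, this proves the claim.
\end{proof}

\subsection{Second Order Relations}

The next lemma is proved in Appendix \ref{a:var}.

\begin{Lem}\label{var}
For every initial set $A$ and $0\le\phi\le1$, we have $\Var\xi^A_\tau(\phi)\le C|A|T+C|A|^2/\ell$.
\end{Lem}

Put $r_0=D\ell^{-5}$. A set of customers is \emph{spread} if it contains at most $M^2/\ell$ ordered pairs of distinct customers at distance at most $r_0$. Subsets of spread sets are spread.

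\begin{Prop}\label{lln}
There is a constant $C_0$ with the following property. Fix $C_1\ge1$ and let $\alpha$ be small. Let $A$ be a spread set of at most $C_1M$ customers at deep sites, and let $\phi:\Z^d\to[0,1]$ be $T^{-1/2}$-Lipschitz. Then, with probability at least $1-\ell^{-3/4}$:
\begin{enumerate}
\item[(i)] for $f=\phi$ and for $f=1$,
\[
\Big|\xi^A_\tau(f)-e^{\delta\epsilon}\sum_{a\in A}S_\tau f(x_a)\Big|\le C_0C_1\epsilon^{5/4}M;
\]
\item[(ii)] $\xi^A_\tau$ is spread;
\item[(iii)] every customer of $\xi_\tau^A$ is within distance $\epsilon^2L$ of $\{x_a:a\in A\}$.
\end{enumerate}
\end{Prop}

\begin{proof}
By additivity, $\E\xi^A_\tau(f)\le\sum_a\E\xi^a_\tau(f)$. By Lemma \ref{bonf} and \eqref{two}, the reverse inequality holds up to $C\epsilon^2|A|$ plus the expected weight of the histories with two initial tokens and one merge.

A given initial pair contributes at most $C\alpha\int_0^\tau h\le C\theta$ to this weight. Suppose that the pair is at distance more than $r_0$, and put $s_0=T\ell^{-14}$. Merges before time $s_0$ are negligible, by \eqref{expmom} with $\gamma=s_0^{-1/2}$. Later merges contribute at most $C\alpha\int_{s_0}^Th\le C\theta\ell^{-1}\log\ell$. Since $A$ is spread, the total is at most $CC_1^2\theta M^2\ell^{-1}\log\ell=o(M)$.

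By Proposition \ref{first}, the mean of $\xi^A_\tau(f)$ is thus within $CC_1\epsilon^{5/4}M$ of the value in (i). By Lemma \ref{var}, its variance is at most $CC_1^2M^2\ell^{-4/5}$. Chebyshev's inequality shows that (i) fails with probability at most $C\epsilon^{-5/2}\ell^{-4/5}$.

For (ii), use $u\le u^{(0)}$. A history without collisions that ends with two tokens has either two initial tokens or one split. Averaging over migration, the expected number of close pairs is at most
\[
C|A|^2r_0^dh(\tau)+C|A|\int_0^\tau\min\big(1,r_0^dh(s)\big)\,ds\le M^2\ell^{-9}.
\]
So (ii) fails with probability at most $\ell^{-8}$. Finally, \eqref{expmom} with $\gamma=c\epsilon R/D$ shows that (iii) fails with probability at most $C|A|e^{-c\epsilon^3R^2}$, which is negligible.
\end{proof}

\section{Lattice Network Analysis}\label{s:network}

From now on, constants may also depend on $\epsilon$ and on the integer $m$ below, once these have been fixed.

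\subsection{Regularity}

Let $m\ge1$ be a fixed integer and $T_1=Rm\tau$. To a vertex $v=(v_1,v_2)\in\Z_+^2$ we associate the site $o_v=L(v_1e_1+v_2e_2)$, the box $\Lambda_v=o_v+[-4L,4L]^d$, and the time interval
\[
\big[(v_1+v_2)T_1,\ (v_1+v_2+1)T_1\big),
\]
called its \emph{layer}. Say that $v$ is \emph{irregular} if the reactor of $\Lambda_v$ is not regular at some multiple of $\tau$ in its layer. The following lemma is proved in Appendix \ref{a:reg}.

\begin{Lem}\label{reg}
\emph{(i)} If $\Lambda$ is a box of side at most $\ell^3D$, the reactor of $\Lambda$ at a given time is regular with probability at least $1-e^{-c\ell^{1/4}}$.

\emph{(ii)} For every finite $U\subset\Z_+^2$, all vertices of $U$ are irregular with probability at most $e^{-c\ell^{1/4}|U|}$.
\end{Lem}

The vertices advance in space as well as in time. This is what makes (ii) possible: a customer cannot keep up with them.

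\subsection{Survival}

\begin{Prop}\label{surv}
If $\delta>0$ and $\alpha$ is small, there is survival at the density \eqref{eta}.
\end{Prop}

\begin{proof}
A \emph{colony} at $o$ is a spread set of $M$ infected customers located in $o+[-D,D]^d$.

\medskip\noindent\textbf{(1) Moving a colony.}
Let $i\in\{1,2\}$ and $\phi(y)=(1-|y-o-De_i|/D)_+$. By the central limit theorem, if $t/T\to t_0\ge1$, then eventually $S_t\phi\ge ct_0^{-d/2}$ on $o+[-D,D]^d$, with $c$ independent of $t_0$. Fix $t_0$ with $ct_0^{-d/2}e^{\delta t_0}\ge3$, and put $C_1=2e^{\delta t_0}$. Then fix $\epsilon=t_0/m$, with $m$ so large that $\epsilon\le1/64$ and
\begin{equation}\label{eps}
e^{\delta t_0}C_0C_1t_0\,\epsilon^{1/4}\le1 .
\end{equation}

Let $A_0$ be a colony at $o$, where $|o-o_v|\le L$. For $0\le j<m$, let $A_{j+1}$ be the set infected by $A_j$ during one step in the current reactor of $\Lambda_v$. Call the step \emph{unlucky} if this reactor is regular but the conclusion of Proposition \ref{lln} fails for the test function $S_{(m-1-j)\tau}\phi$. We stop at the first irregular or unlucky step.

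As long as we have not stopped, the hypotheses of Proposition \ref{lln} hold, by induction. Indeed, $A_j$ is spread by (ii). It lies within $3L$ of $o_v$ by (iii), since $m\epsilon^2\le1$. By (i) and \eqref{eps},
\[
|A_j|\le e^{\delta t_0}\big(1+mC_0C_1\epsilon^{5/4}\big)M\le C_1M .
\]
If all $m$ steps succeed, then (i) and \eqref{eps} also give
\[
A_m(\phi)\ge e^{\delta t_0}A_0(S_{m\tau}\phi)-e^{\delta t_0}mC_0C_1\epsilon^{5/4}M\ge2M ,
\]
where $A_j(f)$ is the sum of $f$ over the positions of $A_j$. So $A_m$ contains a colony at $o+De_i$. Repeating this $R$ times carries a colony from $o_v$ to $o_{v+e_i}$ during the layer of $v$.

\medskip\noindent\textbf{(2) Oriented percolation.}
At time $0$, infect $M$ customers chosen uniformly among those in $[-D,D]^d$. With probability $1-o(1)$ there are enough customers and, by Markov's inequality, the chosen set is spread. In that case the vertex $0$ is \emph{occupied}. From each occupied vertex $v$, run the two procedures leading to $v+e_1$ and $v+e_2$. A vertex that receives a colony becomes occupied. If it receives two, it keeps one by a fixed rule.

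Call $v$ \emph{unlucky} if it is occupied and one of its procedures has an unlucky step. Let $U$ be a finite set of vertices at mutual distances greater than $10$, so that the sets $\Lambda_v^+$ are disjoint. Specify one procedure and one step for each $v\in U$, and condition successively on the past. Reactors at the same time are conditionally independent, and each step is unlucky with conditional probability at most $\ell^{-3/4}$. Hence
\[
\P(\text{all of }U\text{ is unlucky})\le\big(2Rm\,\ell^{-3/4}\big)^{|U|},\qquad 2Rm\,\ell^{-3/4}\to0 .
\]
Every finite set of vertices contains such a subset with at least a fraction $1/441$ of its elements. With Lemma \ref{reg}(ii), it follows that there is $q=o(1)$ such that
\begin{equation}\label{peierls}
\P(\text{each vertex of }U\text{ is irregular or unlucky})\le q^{|U|}\qquad\text{for all finite }U .
\end{equation}

We conclude by the usual contour argument \cite{Du}. Suppose that the occupied set is finite and nonempty. Its outer boundary in the quadrant is a self-avoiding dual path from one axis to the other, of some length $n\ge2$. There are at most $n4^n$ such paths. At least half of the edges of the path cross an edge oriented out of the occupied set, and the tail of such an edge is irregular or unlucky. So at least $n/4$ of the at most $2n$ vertices bordering the path are irregular or unlucky. By \eqref{peierls}, this has probability at most $\sum_{n\ge2}n\,16^nq^{n/4}=o(1)$.

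Thus, with positive probability, the infection started from $M$ customers lasts forever. By additivity, so does the infection started from one of them.
\end{proof}

\subsection{Extinction}

For an integer $n\ge1$, let $V_n=[-nD,nD]^d\times[0,nT]$. Let $H_n$ be the event that some open path starts in $V_n$ and either leaves $[-2nD,2nD]^d$ or reaches time $2nT$. This event is increasing in the set of customers. It is determined by what happens in $[-3nD,3nD]^d\times[0,2nT]$, which we call its \emph{region}.

\begin{Lem}\label{trigger}
If $\delta<0$ and $n=\lceil\ell^2\rceil$, then $\P(H_n)\to0$ as $\alpha\to0$.
\end{Lem}

\begin{proof}
For $\gamma\le1$, the function $\phi(y)=e^{\pm\gamma(y_i-x_i)/\sqrt T}$ satisfies the hypothesis of Proposition \ref{first}, and $S_\tau\phi(x)\le e^{C\gamma^2\epsilon}$. Fix $\gamma>0$ small, and then $\epsilon$ small. In a regular reactor we then have
\begin{equation}\label{contract}
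\E\,\xi^a_\tau(\phi)\le e^{-|\delta|\epsilon/2}\qquad\text{whenever $a$ starts at the deep site }x .
\end{equation}

Let $\Lambda=[-4nD,4nD]^d$ and $\Lambda'=[-3nD,3nD]^d$. All sites of $\Lambda'$ are deep. Let $\mathcal G$ be the event that the following holds for each step starting before time $2nT+1$. The reactor of $\Lambda$ is regular at the start of the step, and every customer visiting $\Lambda$ during the step has a trajectory of diameter at most $L$ during that step. By Lemma \ref{reg}(i), and since displacements of size $L/2$ are negligible, $\P(\mathcal G)\to1$. On $\mathcal G$, an open path in $\Lambda'$ is open in the successive reactors of $\Lambda$.

Let $0\le j<j'\le2nT+1$ be integers. Let $N(x,j,y,j')$ count the pairs $(a,b)$ with $X_a(j)=x$, $X_b(j')=y$ and $(a,j)\to(b,j')$ by a path in $\Lambda'$. Cut such a path at the multiples of $\tau$ and use the Markov property. Apply \eqref{crude} to the first and last pieces, and \eqref{contract} to the others, with the coordinate and sign that realize $|y-x|$. This gives
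\begin{equation}\label{twopoint}
\E\big[N(x,j,y,j');\mathcal G\big]\le C\eta\exp\Big(-c\,\frac{j'-j}T-\gamma\,\frac{|y-x|}{\sqrt T}\Big).
\end{equation}

It remains to pass to integer times. Stop a path realizing $H_n$ when it exits. Say that it goes from $(a,t)$ to $(b,t')$, and put $j=\lfloor t\rfloor$ and $j'=\lceil t'\rceil$. Given $\omega$, the existence of such a path with prescribed $a,b,j,j'$ is increasing in the arrows and decreasing in the recovery marks. Such events are positively correlated, by the Harris inequality \cite{LP}. At the cost of a factor $e^2$, we may therefore also require that $a$ has no recovery mark in $[j,j+1]$ and that $b$ has none in $[j'-1,j']$.

On $\mathcal G$, the path then extends to a path in $\Lambda'$ from $(a,j)$ to $(b,j')$. It has duration at least $nT$ or displacement at least $nD-2L\ge nD/2$. Summing \eqref{twopoint} over the polynomially many choices of $x,y,j,j'$ gives $\P(H_n\cap\mathcal G)\le\eta^Ce^{-c\ell^2}\to0$.
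\end{proof}

We now vary the density while keeping $\alpha$ and all the scales fixed, and show the density as a subscript. The next lemma is proved in Appendix \ref{a:dec}.

\begin{Lem}\label{dec}
Let $n\ge\ell^2$, $\zeta=\theta n^{-1/8}$ and $\eta/2\le\eta'\le\eta$. Let $H,H'$ be space-time translates of $H_n$ whose regions lie in the time interval $[0,50nT]$. Suppose that these regions are separated by at least $nD$ in space or by at least $nT$ in time. Then, for small $\alpha$,
\[
\P_{\eta'}(H\cap H')\le\P_{\eta'(1+\zeta)}(H_n)^2+1/n .
\]
\end{Lem}

\begin{Prop}\label{ext}
If $\delta<0$ and $\alpha$ is small, there is extinction at the density $\eta-|\delta|g$.
\end{Prop}

\begin{proof}
Let $n_k=20^k\lceil\ell^2\rceil$, $\eta_0=\eta$ and $\eta_{k+1}=\eta_k/(1+\theta n_k^{-1/8})$. Then $\eta_k\ge\eta-Cg\ell^{-1/4}\ge\eta-|\delta|g$ for all $k$. Put $a_k=\P_{\eta_k}(H_{n_k})$.

Tile space-time by translates of $V_{n_k}$. A path realizing $H_{n_{k+1}}$ lasts at least $20n_kT$ or travels at least $20n_kD$. Consider the tile containing its starting point. Consider also the tile containing the first point at which it has lasted $10n_kT$ or traveled $10n_kD$. The translates of $H_{n_k}$ attached to these two tiles both occur, and their regions are separated as in Lemma \ref{dec}. The number of possible pairs of tiles is bounded in terms of $d$. Hence
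\[
a_{k+1}\le C(a_k^2+1/n_k).
\]
By Lemma \ref{trigger}, $a_0\le1/(2C)$ for small $\alpha$, and we may assume $n_0\ge4C^2$. By induction, $a_{k+1}\le a_k/2+C/n_k\le1/(2C)$, and so $a_k\to0$.

At density $\eta-|\delta|g$, the event $H_{n_k}$ has probability at most $a_k$. If open paths of arbitrarily long duration start from a customer of $\omega$ at time $0$, then $H_{n_k}$ occurs for all large $k$. This has probability zero.
\end{proof}

\subsection{Main Result on the Threshold}

\begin{Thm}\label{main}
Let $d\ge2$, and let $K$ be a probability kernel on $\Z^d$ with finite support, invariant under permutations and sign changes of the coordinates. Let $\Gamma$ be given by \eqref{G3} and \eqref{G2}. As $\alpha\to0$, uniformly for $\mu$ in compact subsets of $(0,\infty)$,
\[
\eta_c(\alpha,\mu)=
\begin{cases}
\alpha^{-1}+\Gamma(\mu)+o(1),&d\ge3,\\[2pt]
\alpha^{-1}+(\Gamma(\mu)+o(1))\log\alpha^{-1},&d=2.
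\end{cases}
\]
\end{Thm}

\begin{proof}
For each $\delta>0$ and small $\alpha$, Proposition \ref{surv} applied with $\delta$ and Proposition \ref{ext} applied with $-\delta$ give
\[
(\Gamma(\mu)-2\delta)g\le\eta_c-1/\alpha\le(\Gamma(\mu)+\delta)g .\qedhere
\]
\end{proof}

For a general recovery rate, replace $\alpha$ and $\mu$ by $\alpha/\beta$ and $\mu/\beta$.

\section{Phase Diagram in $\mu$}\label{s:phase}

\subsection{Infection within Stations}

If $K(0)=1$, the contagion mechanism is that of \cite{BFS}. Then
\[
\Gamma(\mu)=\frac1{2\pi\mu}\quad(d=2),\qquad
\Gamma(\mu)=\frac1{2\mu}\int\frac{dk}{(2\pi)^d\,\psi(k)}\quad(d\ge3).
\]
So, given $\mu<\mu'$, we have $1/\alpha<\eta_c(\alpha,\mu')<\eta_c(\alpha,\mu)$ for all small $\alpha$. In this regime, faster migration helps the epidemic.

\subsection{Infection across Stations}

\begin{Thm}\label{reent}
Let $d\ge2$ and $K(0)<1$. Then $\Gamma$ is continuous and positive, and it tends to $0$ both as $\mu\to0$ and as $\mu\to\infty$. Let $0<\kappa<\max\Gamma$ and $\eta=1/\alpha+\kappa g$. Given compact subsets of $\{\Gamma<\kappa\}$ and of $\{\Gamma>\kappa\}$, for all small $\alpha$ there is survival for $\mu$ in the first and extinction for $\mu$ in the second.

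In particular, there are $\mu_1<\mu_2<\mu_3$ such that, with all other parameters unchanged, the epidemic survives at $\mu_1$ and $\mu_3$ and dies out at $\mu_2$.
\end{Thm}

\begin{proof}
For $d=2$ we have $\sigma^2>0$, and the properties of $\Gamma$ can be read from \eqref{G2}. For $d\ge3$, write
\begin{equation}\label{bump}
\Gamma(\mu)=\int\hK^2w_\mu\,\frac{dk}{(2\pi)^d},\qquad
w_\mu=\frac1{1-\hK}\,b\Big(\frac{\mu\psi}{1-\hK}\Big),\qquad
b(s)=\frac s{(1+s)(1+2s)} .
\end{equation}
By symmetry, the support of $K$ spans $\mathbb R^d$. So $1-\hK$ has finitely many zeros on the torus, all nondegenerate, and $1/(1-\hK)$ is integrable. The function $b$ is positive and bounded, and it vanishes at $0$ and at infinity. Dominated convergence gives the properties of $\Gamma$. The rest follows from Theorem \ref{main}.
\end{proof}

In the plane the diagram is explicit. The safest migration rate is asymptotically $\mu=\sigma^2/\sqrt2$, where $\Gamma=(3-2\sqrt2)/(\pi\sigma^2)$. For smaller $\kappa>0$, the limiting window of extinction lies between the two roots of
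\[
\pi\kappa(\sigma^2+\mu)(\sigma^2+2\mu)=\mu .
\]
In higher dimensions there can be many windows.

\begin{Thm}\label{many}
Let $d\ge3$ and $n\ge1$. There are a kernel $K$, nonincreasing in $|x|$, parameters $\alpha$ and $\eta$, and rates $\mu_1<\dots<\mu_{2n+1}$, such that the epidemic survives at $\mu_i$ for odd $i$ and dies out at $\mu_i$ for even $i$.
\end{Thm}

\begin{proof}
Let $K_r$ be the uniform law on the sites of $[-r,r]^d$. The formula for the Dirichlet kernel gives
\[
|\hK_r(k)|\le\prod_{l=1}^d\min\Big(1,\frac C{r|k_l|}\Big),\qquad 1-\hK_r(k)\ge c\min(1,r^2|k|^2).
\]
Take $K=N^{-1}\sum_{j=1}^nr^{jd/2}K_{r^j}$, where $N$ normalizes the sum, and let the integer $r$ tend to infinity. The last term has mass at least $1/n$, so $cn^{-1}\min(1,r^{2n}|k|^2)\le1-\hK\le2$.

By \eqref{bump}, $N\sqrt{\Gamma(\mu)}$ is the norm of $\sum_jf_j$ in $L^2(w_\mu\,dk/(2\pi)^d)$, where $f_j=r^{jd/2}\hK_{r^j}$. In the integral for $\|f_j\|^2$, substitute $k=q/r^j$. The new integrand is at most a constant times $\max(1,|q|^{-2})\prod_l\min(1,q_l^{-2})$, which is integrable because $d\ge3$. For fixed $q\ne0$, the argument of $b$ is of order $\mu/r^{2j}$.

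Take $\mu_i=r^i$. If $i\neq2j$, then $\|f_j\|\to0$ at $\mu=\mu_i$, by dominated convergence. If $i=2j$, then $\|f_j\|$ stays bounded below, as one sees by integrating over a small annulus in $q$. Thus $N^2\Gamma(\mu_i)$ tends to $0$ for odd $i$ and stays bounded below for even $i$. Fix a large $r$, choose $\kappa$ between the two groups of values of $\Gamma$, and apply Theorem \ref{reent}.
\end{proof}

\subsection{Interpretation of the Results}

The planar formula shows the mechanism. A return requires a line of infection to meet a customer it has left. Both migrate, but only the former is transmitted, so their relative diffusivity is proportional to $\sigma^2+2\mu$. A collision requires two lines of infection to meet. Their relative diffusivity is proportional to $2\sigma^2+2\mu$, and either of them can be lost, which doubles the effect.

As $\mu\to0$ the gain and the loss cancel. Slow migration erodes the gain twice as fast as the loss, and so it hurts the epidemic. Fast migration removes both. When infection is confined to stations, $\sigma^2=0$ and only the second regime remains.

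\section{Conclusion and Future Research}

When single contacts are weak, the effect of migration on the threshold of the lattice network is given by one explicit function. It is monotone if and only if infection is confined to stations.

The results are asymptotic in $\alpha$, with $\mu$ in a compact set, and several questions remain. For infection within stations, we do not know whether $\eta_c$ is monotone in $\mu$ at every fixed $\alpha$, either on the lattice or in the mean-field network of \cite{BFS}. We have not treated $d=1$, the static case $\mu=0$, or the continuous-space model with very long jumps for which the prediction of \cite{BR} was made.

\section{Appendix}

\subsection{Proof of Lemma \ref{var}}\label{a:var}

Let $F=\E[\xi^A_\tau(\phi)\mid\omega]$. We bound the conditional variance given $\omega$, and then the variance of $F$.

\paragraph{Marks and arrows.}
Let $b\ne b'$ both belong to $\xi^A_\tau$, and choose open paths from $A$ to each of them. Suppose first that these paths never occupy the same customer at the same time. The van den Berg--Kesten inequality for graphical representations \cite{BG} says that two connections occur along disjoint paths with probability at most the product of their probabilities. So this case has conditional probability at most $u_\tau(\{b\})u_\tau(\{b'\})$.

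Otherwise, follow one path until their last common time, and both paths afterwards. This realizes a history with one initial token, one split and no collision. The conditional expected number of such realizations is the total weight of these histories. By Lemmas \ref{avg} and \ref{Qlem}, its expectation, summed over $b$ and $b'$, is at most $C|A|\tau$. The diagonal terms add at most $\E|\xi^A_\tau|\le C|A|$. Hence $\E\Var(\xi^A_\tau(\phi)\mid\omega)\le C|A|T$.

\paragraph{Trajectories.}
The Efron--Stein inequality \cite{BLM} states that $\Var F\le\sum_b\E(F-F_b)^2$ whenever $F_b$ does not depend on $X_b$. Let $F_b$ be the value of $F$ with customer $b$ deleted. Then $F-F_b$ lies between $0$ and the total weight of the one-token histories from $A$ that use $b$. So
\[
\Var F\le\sum_{a,a'\in A}\Sigma(a,a').
\]
Here $\Sigma(a,a')$ is the expected sum, over pairs of one-token histories from $a$ and $a'$, of the product of their weights and the number $N$ of customers used by both.

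The two tokens may now sit on the same customer. Call an arrival a \emph{crossing} if it is on the customer carrying the other token, or on a customer last released by the other token. If there are $n$ crossings, then $N\le\one\{a=a'\}+n\le2^n$.

Fix the hop times, cut the trajectories as in Lemma \ref{avg}, and sum over positions from the last to the first. Migration between hops has total mass $1$. Relative to the free rate $\lambda\,dt$, and whatever the earlier positions, an arrival at time $t$ has total weight at most
\begin{itemize}
\item $1+\chi(t)$ on the unused customers;
\item $C\alpha h(t-r)$ on the customer released at time $r$;
\item $C\alpha$ on the customer carrying the other token.
\end{itemize}
After inserting the factor $2^n$, the product is bounded by $Q$, defined as $Q_2$ with $\chi+C\alpha$ in place of $\chi$. Since $\alpha\tau\le1$, the proof of Lemma \ref{Qlem} gives $\E^*Q\le C$, also with two prescribed hops. Hence $\Sigma(a,a)\le C$.

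For $a\ne a'$, only pairs with a crossing count. Fix the time $t$ of the first crossing and, if it is a return, the time $r<t$ of the release. Before $t$ the tokens use disjoint sets of customers, so Lemma \ref{avg} describes their positions as those of free tokens. Let $Z$ be the arriving token and $Z'$ the other one. The first crossing has weight
\[
\alpha K(Z_{t-}-Z'_t)\,dt\qquad\text{or}\qquad
\alpha\sum_yp_{t-r}(Z'_{r-},y)K(y-Z_{t-})\,dt .
\]
Averaging over the migration of $Z$ during $[0,t]$ bounds either expression by $C\alpha h(t)\,dt$. All other arrivals are accounted for by $Q$. Integrating over $r$ and $t$, and using \eqref{heat},
\[
\Sigma(a,a')\le C\alpha\int_0^\tau(1+t)h(t)\,dt\le C/\ell .
\]
Thus $\Var F\le C|A|+C|A|^2/\ell$, which completes the proof.\qed

\subsection{Proof of Lemma \ref{reg}}\label{a:reg}

\paragraph{Reduction to linear statistics.}
Consider the reactor of $\Lambda$ at a time $t_*$. For $y\in\Lambda$ and $t\le T$, the mean $\E\rho_t(y)=P_y(X_t\in\Lambda^+)$ differs from $1$ by a negligible amount. So if the reactor is not regular, then $\bar\rho_t(y)=\rho_t(y)-\E\rho_t(y)$ exceeds $\chi(t)/2$ in absolute value for some such $y$ and $t$.

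Let $s$ be the largest element of $\{0,1,2,4,8,\dots\}$ with $s\le t/2$. Then $s\le t-s\le3s+2$ and $\bar\rho_t(y)=\sum_xp_{t-s}(y,x)\bar\rho_s(x)$. Put $\gamma_s=(\eta/h(s))^{1/2}$. Jensen's inequality gives
\[
e^{\gamma_s\chi(4s+2)/2}\le\sum_{x,\pm}\bar p_s(x)\,e^{\pm\gamma_s\bar\rho_s(x)},\qquad
\bar p_s(x)=\sup_{y\in\Lambda,\ s\le u\le3s+2}p_u(y,x).
\]
By \eqref{heat}, $\sum_x\bar p_s(x)\le C\ell^{3d}(T/(1+s))^{d/2}$. Moreover, for $s\le T$,
\[
\gamma_s\chi(4s+2)\ge c\,\ell^{-1/4}\eta^{1/2}T^{-1/4}(1+s)^{(d-3)/4}\ge c\,\ell^{1/4}\Big(\frac T{1+s}\Big)^{1/8}.
\]
The last inequality uses $\eta\sim T\ell$ when $d=2$, and $\eta\sim T$ when $d\ge3$. Summing over the dyadic values of $s$, we obtain deterministic weights $\mathsf w_f\ge0$ such that
\begin{equation}\label{witness}
\one\{\text{not regular}\}\le\sum_f\mathsf w_f\,e^{\omega(f)-\nu(f)},\qquad\sum_f\mathsf w_f\le e^{-c\ell^{1/4}} .
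\end{equation}
Here $f$ ranges over the following functions of a trajectory $w$:
\[
f(w)=\pm\gamma_s\eta^{-1}\one\{w(t_*)\in\Lambda^+\}\,p_s(w(t_*),x).
\]
By \eqref{heat}, they satisfy $|f|\le C\eta^{-1/2}$ and $\int f^2d\nu\le C$. Campbell's formula \cite{LP} gives
\begin{equation}\label{campbell}
\E\,e^{\omega(F)-\nu(F)}=\exp\int(e^F-1-F)\,d\nu\le\exp\int F^2e^{|F|}\,d\nu .
\end{equation}
Taking $F=f$ proves (i).

\paragraph{Several vertices.}
Summing \eqref{witness} over the $Rm$ steps of a layer gives a bound of the same form for the event that $v$ is irregular. Multiply these bounds over $v\in U$. By \eqref{campbell}, it is enough to prove
\begin{equation}\label{goal}
\int F^2e^{|F|}\,d\nu\le C|U|\qquad\text{for }F=\sum_{v\in U}f_v,
\end{equation}
where $f_v$ is one of the above functions, attached to $\Lambda_v$ and to a time $t_v$ in the layer of $v$.

Let $N_v$ be the number of $v'\in U$ with $w(t_{v'})-w(t_v)\in\Lambda^+_{v'}-\Lambda_v^+$. If $f_v(w)\ne0$, at most $N_v$ terms of $F(w)$ are nonzero. By Cauchy--Schwarz,
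\[
F^2e^{|F|}\le\sum_vf_v^2\,N_v\,e^{CN_v/\sqrt\eta}\le C\sum_vf_v^2\,e^{N_v}.
\]
Under $\nu$, the increments of $w$ are those of a random walk and are independent of $w(t_v)$. So \eqref{goal} follows if $Ee^{N_v}\le C$ for this walk.

Each layer contributes at most $C(1+\Delta/L)$ to $N_v$, where $\Delta$ is the diameter of $w$ during that layer. These bounds are independent across layers. They have bounded exponential moments of every fixed order, because $T_1\le L^2$.

For a layer at distance $j\ge40$ from that of $v$ to contribute, the walk must travel at least $jL/2-10L\ge jL/4$ within time $(j+1)T_1$. This has probability at most $Ce^{-cjR}$. Decompose according to the farthest contributing layer and apply Cauchy--Schwarz. Since $R\to\infty$,
\[
Ee^{N_v}\le C+\sum_{j\ge40}C^{2j+1}e^{-cjR/2}\le C .
\]
This proves (ii).\qed

\subsection{Proof of Lemma \ref{dec}}\label{a:dec}

Put $\eta''=\eta'(1+\zeta)$. By translation invariance, the expected number of customers that visit one of the two regions and have a trajectory of diameter at least $nD$ during $[0,50nT]$ is at most $(\eta n)^Ce^{-cn}$. We may therefore assume that there is no such customer.

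If the regions are separated in space, then $H$ is realized by customers that visit only the first region, and $H'$ by customers that visit only the second. These two families are independent, with their marks and arrows. By monotonicity, each event has probability at most $\P_{\eta''}(H_n)$.

Suppose that the region of $H$ ends at time $t_1$ and that the region of $H'$ begins at time $t_1+t$, with $t\ge nT$. We use the soft local time coupling \cite[Section 4]{PT}, in the following form. Let $(\pi_b)$ be a sequence of probability laws on $\Z^d$. One can construct independent variables $Y_b$ with laws $\pi_b$, independent mean-one exponential variables $E_b$, and a unit rate Poisson process $\Pi$ on $\Z^d\times\mathbb R_+$, such that for every $y$,
\[
\#\{b:Y_b=y\}\le\Pi\big(\{y\}\times[0,G(y)]\big),\qquad G(y)=\sum_bE_b\pi_b(y).
\]
Apply this given the past at time $t_1$, with $\pi_b=p_t(X_b(t_1),\cdot)$. Then $\Pi$ is independent of that past. Let $B$ be the box of radius $4nD$ concentric with the region of $H'$. If $G\le\eta''$ on $B$, the customers in $B$ at time $t_1+t$ are dominated by a Poisson field of density $\eta''$ that is independent of $H$. By our assumption, no other customer enters the region of $H'$. So the probability of $H\cap H'$ is at most $\P_{\eta''}(H_n)^2$ plus the probabilities of the exceptional events.

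It remains to estimate $G$. Let $p^*=\max_xp_t(x,y)\le C/(nT)$ and $\gamma=\zeta/(4p^*)$. The positions at time $t_1$ are Poisson with density $\eta'$, so
\[
\E e^{\gamma G(y)}=\exp\Big(\eta'\sum_x\frac{\gamma p_t(x,y)}{1-\gamma p_t(x,y)}\Big)\le e^{\gamma\eta'(1+\zeta/2)} .
\]
Since $\eta\theta^2T=\eta\theta\ge1/2$, it follows that
\[
\P(G(y)>\eta'')\le e^{-\gamma\eta'\zeta/2}\le e^{-c\eta\zeta^2nT}\le e^{-cn^{3/4}} .
\]
After a union bound over $B$, the total error is at most $(\eta n)^Ce^{-cn^{3/4}}$. As $n\ge\ell^2$, this is at most $1/n$ for small $\alpha$.\qed

\end{document}
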